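# Multi-breather asymptotics and the breather content of a perturbed condensate in the Manakov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of vector breathers and their presence in arbitrary localized perturbations of a condensate. Gelash and Raskovalov computed the two-breather shifts for the breather types I, II and III of the Manakov system. They conjectured that a locally perturbed condensate contains superregular breathers of type I only. We first find the asymptotic states of dressing solutions with any number of eigenvalues and arbitrary integration constants, with an exponentially small error uniform in space. The result includes resonances, covers every plane-wave background of the Manakov system, and extends to $n$ components. A single formula gives all the shifts. We then prove the conjecture. Eigenvalues of types II and III are absent if the component $w$ polarized orthogonally to the condensate has $\int|w|\,dx\le\pi/2$. They always satisfy $4\sum\operatorname{Im}\lambda_j\le\int|w|^2dx$. In a weak perturbation of any width, a type II breather has amplitude at most $(2+o(1))\sup|w|$. The constants $\pi/2$, $4$ and $2$ are sharp.

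## 1. Introduction

A plane wave in a focusing medium is unstable, and it supports localized pulsating wave groups called breathers. In integrable models, breathers correspond to discrete eigenvalues of an auxiliary linear problem. Two basic questions are how they scatter one another and which of them a given disturbance contains.

For the scalar nonlinear Schrödinger equation the collision shifts are known [1]. Superregular pairs show that breathers of finite amplitude can grow out of an arbitrarily weak localized perturbation [2]. Such pairs also occur in perturbations of more general shape [3].

We consider the vector equation

$$i\psi_t+\tfrac12\psi_{xx}+(|\psi|^2-A^2)\psi=0,\qquad \psi\in\mathbb C^n, \tag{1}$$

which for $n=2$ is the Manakov system [4]. The background is

$$\psi^0_j=A_je^{i(k_jx-k_j^2t/2)},\qquad A^2=\sum_jA_j^2>0. \tag{2}$$

We assume that $A_1,\dots,A_p>0$, that $k_1,\dots,k_p$ are distinct, and that either $p=n$, or $p=n-1$ and $A_n=0$. For $n=2$, a constant unitary rotation brings every nonzero plane wave to this form. The *condensate* is $\psi^0=(A,0)$.

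Kraus, Biondini and Kovačič developed inverse scattering on the condensate and found three kinds of eigenvalues [5]. Gelash and Raskovalov [6] described the corresponding breathers I, II and III and the resonance $\mathrm I+\mathrm{II}\leftrightarrow\mathrm{III}$. They computed nine two-breather shift expressions case by case. Having examined exact two-breather solutions, they conjectured that perturbations of arbitrary shape contain superregular breathers of type I only.

For distinct wave numbers, Ling and Zhao gave determinant formulas for multi-breathers [7], and Liu, Chen and Akhmediev found vector superregular breathers [8]. The three-breather resonance has been carried over to the coupled Hirota equation [9]. Zhang, Geng, Xue and Jia obtained long-time asymptotics for the perturbed condensate under the assumption that there is no discrete spectrum [10].

We go beyond this work in two directions. First, we replace two breathers by any number of breathers and resonances on the backgrounds (2), and we determine which fusion and decay processes one eigenvalue can produce. Second, we prove the conjecture of [6] for perturbations of arbitrary shape, with sharp bounds. We know of no earlier proof of either result.

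Section 2 sets up the dressing method, and Section 3 recalls the single breathers. Sections 4 and 5 treat resonances and multi-breather collisions. Section 6 deals with arbitrary perturbations, and Section 7 concludes. The proofs for Section 6 are in the Appendix.

## 2. Dressing method on a plane-wave background

Equation (1) is the compatibility condition of the following system for $Y=(f,g)^T$, with $f\in\mathbb C$ and $g\in\mathbb C^n$:

$$\begin{aligned}f_x&=-2i\lambda f+\psi^Tg, & g_x&=-\psi^*f,\\ f_t&=\tfrac i2f_{xx}+i(|\psi|^2-A^2)f, & g_t&=-\tfrac i2(\psi^*f_x-\psi_x^*f).\end{aligned} \tag{3}$$

We use the standard dressing step [7, 11]. Let $Y_1\neq0$ solve (3) at a nonreal $\lambda_1$, and put

$$T_1(\lambda)=I-\frac{\lambda_1-\lambda_1^*}{\lambda-\lambda_1^*}\,\frac{Y_1Y_1^\dagger}{|Y_1|^2},\qquad \widetilde\psi=\psi+4\operatorname{Im}\lambda_1\,\frac{f_1g_1^*}{|Y_1|^2}. \tag{4}$$

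Then $\widetilde\psi$ solves (1), and $T_1$ maps solutions of (3) for $\psi$ to solutions for $\widetilde\psi$. Also $\det T_1=B(\lambda,\lambda_1)$, where

$$B(z,z')=\frac{z-z'}{z-z'^*}.$$

Take solutions $Y_1,\dots,Y_N$ of (3) on the background (2), at eigenvalues such that the $2N$ numbers $\lambda_m,\lambda_m^*$ are distinct. The $N$-eigenvalue solution is obtained by iterating (4). Step $m$ uses the vector $T_{m-1}(\lambda_m)\cdots T_1(\lambda_m)Y_m$, which never vanishes. The result does not depend on the order of the steps (Appendix A).

We allow eigenvalues in both half-planes. The solutions of [6] correspond to $\operatorname{Im}\lambda_m<0$. The auxiliary system written there has the opposite sign of $t$, so its velocities are opposite to ours.

On the background, (3) is solved in terms of the $p+1$ roots $\chi$ of

$$2\lambda=\chi-\sum_{j=1}^p\frac{A_j^2}{\chi+k_j}, \tag{5}$$

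as in [7]. The imaginary part of (5) shows that the roots lie in the same half-plane as $\lambda$. We assume that they are simple at each $\lambda_m$. This excludes only the finitely many branch points, such as the Peregrine point. Each root $\chi_\mu$ gives a *wave mode* $Y^\mu$:

$$f=e^{-i\chi_\mu x-i\chi_\mu^2t/2},\qquad g_j=-\frac{i\psi_j^{0*}f}{\chi_\mu+k_j}. \tag{6}$$

If $p=n-1$, there is also the *transverse mode* $Y^0=(0,\dots,0,1)^T$, to which we assign $\chi_0=0$. The $n+1$ modes form a basis, so

$$Y_m=\sum_\mu c_{m\mu}Y_m^\mu. \tag{7}$$

We call $|c_{m\mu}|\exp(x\operatorname{Im}\chi_{m\mu}+\frac t2\operatorname{Im}\chi_{m\mu}^2)$ the *weight* of a term. The asymptotic analysis rests on two properties.

**Small terms can be deleted.** By (4), $\psi-\psi^0$ at a given point depends only on the eigenvalues and on the lines spanned by $Y_1,\dots,Y_N$ there. The matrices $T_l(\lambda_m)$, $l<m$, are invertible for every choice of these lines. The dependence is therefore smooth on the compact manifold $(\mathbb{CP}^n)^N$, and hence Lipschitz.

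Each mode is its exponential factor times a constant vector, multiplied by a diagonal unitary matrix common to all modes. Suppose that we delete from each sum (7) terms whose weights at $(x,t)$ are at most $\epsilon$ times the largest retained weight of that sum. Each line then moves by $O(\epsilon)$, and

$$|\psi(x,t)-\psi^{\rm truncated}(x,t)|\le C\epsilon. \tag{8}$$

Here $C$ depends only on the background and the eigenvalues.

**An eigenvalue with one mode can be removed exactly.** Suppose that $Y_l$ is a single mode $Y'$, and perform its dressing step first. Let $Y'$ be a wave mode with parameters $\lambda',\chi'$. For any wave mode $Y$ with parameters $\lambda,\chi$, equation (5) gives the identity [7]

$$Y'^\dagger Y=f'^*f\,\frac{2(\lambda-\lambda'^*)}{\chi-\chi'^*}. \tag{9}$$

Inserting (9) into (4), we find

$$\widetilde\psi_j=\frac{\chi'+k_j}{\chi'^*+k_j}\,\psi^0_j,\qquad T(\lambda)Y=Y-\frac{\chi'-\chi'^*}{\chi-\chi'^*}\,\frac f{f'}\,Y'. \tag{10}$$

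Thus $\widetilde\psi=\Psi\psi^0$ with a constant diagonal unitary matrix $\Psi$, whose last entry we set to $1$ if $A_n=0$. The identity

$$\frac1{\chi+k}-\frac{\chi'-\chi'^*}{(\chi-\chi'^*)(\chi'+k)}=\frac{\chi'^*+k}{\chi'+k}\,\frac{B(\chi,\chi')}{\chi+k}$$

shows that $T(\lambda)Y=B(\chi,\chi')\operatorname{diag}(1,\Psi^*)Y$. The transverse mode is orthogonal to $Y'$ and is unchanged.

If instead $Y'$ is transverse, the background and the wave modes are unchanged, so $\Psi=I$. The transverse mode is multiplied by $B(\lambda,\lambda')$.

Dressing commutes with the symmetry $\psi\to\Psi\psi$, $g\to\Psi^*g$. Hence, if $Y_l$ consists of the mode $\nu$ alone, the solution equals $\Psi$ times the solution without $\lambda_l$, with each $c_{m\mu}$ multiplied by

$$S_{ml}^{\mu\nu}=\begin{cases}B(\chi_{m\mu},\chi_{l\nu}),&\mu\ne0,\ \nu\neq0,\\ B(\lambda_m,\lambda_l),&\mu=\nu=0,\\ 1,&\text{otherwise.}\end{cases} \tag{11}$$

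These factors are finite and nonzero, because $\chi$ determines $\lambda$ through (5).

## 3. Single breathers and their types

A single breather is the solution with $N=1$ and two modes $\mu,\nu$. Order them so that $\operatorname{Im}\chi_\nu\ge\operatorname{Im}\chi_\mu$. Equality gives a spatially periodic Akhmediev breather. Otherwise $\mu$ dominates on the left and $\nu$ on the right. We then define the inverse width $\kappa$, velocity $V$, position $\delta$ and phase $\theta$ by

$$\kappa=\operatorname{Im}(\chi_\nu-\chi_\mu),\qquad V=-\frac{\operatorname{Im}(\chi_\nu^2-\chi_\mu^2)}{2\kappa},\qquad \frac{c_\nu}{c_\mu}=e^{-\kappa\delta-i\theta}. \tag{12}$$

On the condensate, parametrize the upper half-plane by $\xi\ge0$ and $0<\alpha<\pi$:

$$\lambda=A\sinh(\xi+i\alpha),\qquad r=e^{-\xi-i\alpha},\qquad \chi_+=A/r,\qquad \chi_-=-Ar. \tag{13}$$

The types I, II and III are the pairs $(-,+)$, $(0,-)$ and $(0,+)$. At $\lambda^*$ the roots are conjugated, and left and right are exchanged.

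For types II and III, formulas (4) and (9) give $|\psi_2|=\sqrt{2\kappa|\operatorname{Im}\lambda|}\,\operatorname{sech}\kappa(x-Vt-\mathrm{const})$. Their amplitudes are therefore

$$\mathcal A_{\rm II}=A\sin\alpha\sqrt{1+e^{-2\xi}},\qquad \mathcal A_{\rm III}=A\sin\alpha\sqrt{1+e^{2\xi}}. \tag{14}$$

## 4. Resonance interactions

We locate the breathers by finding the dominant exponentials. This device is familiar from resonant solutions of the Kadomtsev–Petviashvili and two-dimensional Volterra equations [12–14].

Fix the sign of $t$ and put $v=x/t$. The weight of a term in (7) is $|c_{m\mu}|e^{|t|\ell_{m\mu}(v)}$, where

$$\ell_{m\mu}(v)=\operatorname{sign}t\,\bigl(v\operatorname{Im}\chi_{m\mu}+\tfrac12\operatorname{Im}\chi_{m\mu}^2\bigr),\qquad E_m(v)=\max_{\mu:\ c_{m\mu}\ne0}\ell_{m\mu}(v). \tag{15}$$

Different modes of one eigenvalue give different affine functions. Let $M_m(V)$ be the set of modes attaining the maximum at $v=V$.

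Let $J\ni V$ be a closed interval, possibly unbounded, in which $E_m$ has no corner except possibly $V$. On $J$ the maximum is attained within $M_m(V)$. Every other mode present in $Y_m$ satisfies

$$\inf_{v\in J}\,\bigl(E_m(v)-\ell_{m\mu}(v)\bigr)>0. \tag{16}$$

Indeed, the difference is positive at $V$, and a zero elsewhere in $J$ would be another corner. On an unbounded end of $J$ the difference is affine and positive, so it cannot decrease towards infinity.

For $N=1$, estimates (8) and (16) reduce the solution near each corner to the modes meeting there. Consider the convex hull of the points $(\operatorname{Im}\chi_\mu,\frac12\operatorname{Im}\chi_\mu^2)$ with $c_\mu\neq0$. The corners for $t>0$ correspond to its upper edges, and those for $t<0$ to its lower edges. A nonvertical edge containing just two of the points is a single breather, and its edge vector is $(\kappa,-\kappa V)$.

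Suppose that all edges are of this kind, as they are generically. The upper and lower boundaries then have the same endpoints. So the $n_{\rm in}$ incoming and $n_{\rm out}$ outgoing breathers satisfy $n_{\rm in}+n_{\rm out}\le n+1$ and

$$\sum_{\rm in}\kappa=\sum_{\rm out}\kappa,\qquad \sum_{\rm in}\kappa V=\sum_{\rm out}\kappa V. \tag{17}$$

If the background may be chosen, there is no other restriction on widths and velocities.

**Theorem 1.** *Prescribe two nonempty lists of pairs $(\kappa,V)$, $\kappa>0$, that obey (17). Assume that the velocities within each list are distinct and that $n_{\rm in}+n_{\rm out}\ge3$. Then the lists describe the incoming and outgoing breathers of a one-eigenvalue solution on some background (2) with $n=n_{\rm in}+n_{\rm out}-1$.*

To prove this, arrange the outgoing edge vectors in a concave chain and the incoming ones in a convex chain, starting from the same point. By (17), the chains bound a convex polygon with $n+1$ vertices. Translate it into the right half-plane. Each vertex $(a,b)$ then defines a number $\chi_\mu=b/a+ia$ in the upper half-plane. Write

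$$\prod_\mu(\chi-\chi_\mu)=W_1(\chi)-i\tau W_0(\chi),\qquad \tau=\sum_\mu\operatorname{Im}\chi_\mu>0,$$

where $W_1$ and $W_0$ are real monic polynomials of degrees $n+1$ and $n$. By the Hermite–Biehler theorem, their zeros are real, simple and strictly interlacing. All residues of $W_1/W_0$ are therefore negative:

$$\frac{W_1}{W_0}=\chi-\tau_0-\sum_{j=1}^n\frac{A_j^2}{\chi+k_j},\qquad\tau_0\in\mathbb R.$$

This defines the background. The $\chi_\mu$ are the roots of (5) at $2\lambda=\tau_0+i\tau$, and taking all $c_\mu\neq0$ gives the required solution. ∎

## 5. Collisions of many breathers

Now let $N$ and the integration constants be arbitrary. Fix the sign of $t$, and list the corners of all the functions $E_1,\dots,E_N$. Cut the $v$-axis at the midpoints between consecutive corners, and let $J_V$ be the closed interval containing the corner $V$. If there are no corners, take $V=0$ and $J_V=\mathbb R$.

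Call $\lambda_l$ *passive* at $V$ if $M_l(V)$ consists of one mode, denoted $\beta_l$. Otherwise call it *active*. Let $\Psi_V$ be the product of the matrices $\Psi$ of Section 2 over the passive modes $\beta_l$. Let $\psi^V$ be the dressing solution built from the active eigenvalues alone, with the vectors

$$Y_m^V=\sum_{\mu\in M_m(V)}\Bigl(c_{m\mu}\prod_{l\ \rm passive}S_{ml}^{\mu\beta_l}\Bigr)Y_m^\mu.$$

**Theorem 2.** *There are $C,\gamma>0$ such that, for all $t$ of the chosen sign and each of the intervals $J_V$,*

$$\sup_{x/t\in J_V}|\psi(x,t)-\Psi_V\psi^V(x,t)|\le Ce^{-\gamma|t|}. \tag{18}$$

Indeed, by (16) and (8), deleting all modes outside the sets $M_m(V)$ changes $\psi$ by $O(e^{-\gamma|t|})$, uniformly on $J_V$. Each passive eigenvalue now has one mode. Removing these eigenvalues one after another by (11) leaves exactly $\Psi_V\psi^V$. ∎

The intervals cover the whole line. No assumption on the velocities is needed: when several coincide, $\psi^V$ is the corresponding breather molecule. Since the factors (11) never vanish, the other eigenvalues cannot change which breathers a resonance absorbs or emits.

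Suppose that only $\lambda_m$ is active at $V$, with $M_m(V)=\{\mu,\nu\}$. Then $\psi^V$ is a single breather with

$$e^{-\kappa\delta-i\theta}=\frac{c_{m\nu}}{c_{m\mu}}\prod_{l\ne m}\frac{S_{ml}^{\nu\beta_l}}{S_{ml}^{\mu\beta_l}}. \tag{19}$$

This holds whether or not the breather takes part in a resonance.

For an elastic collision, let each $Y_m$ have two modes $(\mu_m,\nu_m)$ with $\kappa_m>0$, and let the velocities be distinct. If $V_l>V_m$, breather $l$ starts to the left of breather $m$ and ends to its right. So $\beta_l$ changes from $\nu_l$ to $\mu_l$. The change is opposite if $V_l<V_m$. By (19), the total shifts are

$$\kappa_m\Delta\delta_m+i\Delta\theta_m=\sum_{l\neq m}\operatorname{sign}(V_l-V_m)\,\log\frac{S_{ml}^{\mu_m\mu_l}\,S_{ml}^{\nu_m\nu_l}}{S_{ml}^{\mu_m\nu_l}\,S_{ml}^{\nu_m\mu_l}}\pmod{2\pi i}. \tag{20}$$

On the condensate, put

$$P=\log\Bigl|\frac{r_m-r_l}{r_m-r_l^*}\Bigr|,\qquad Q=\log\Bigl|\frac{1+r_mr_l}{1+r_mr_l^*}\Bigr|.$$

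From (13) we get $\log|S^{\pm\pm}|=P$, $\log|S^{\pm\mp}|=Q$ and $\log|S^{00}|=P+Q$. The real part of the logarithm in (20) is therefore as follows.

| | $l$ of type I | $l$ of type II | $l$ of type III |
|---|---|---|---|
| $m$ of type I | $2P-2Q$ | $Q-P$ | $P-Q$ |
| $m$ of type II | $Q-P$ | $2P+Q$ | $P+2Q$ |
| $m$ of type III | $P-Q$ | $P+2Q$ | $2P+Q$ |

Conjugating an eigenvalue inverts $|S|$ and exchanges its two modes, so the table holds in both half-planes.

For $N=2$ these are the nine space shifts of [6]. The one difference is the sign of $\Delta\delta^{\rm II,III}$ in Table I of that paper, whose Table II gives the sign found here. The nine shifts are treated there as independent. In fact they involve only two functions, the table is symmetric, and its third row is the sum of the first two. Thus a type III breather displaces any other breather exactly as its two decay products do together.

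## 6. Arbitrary perturbations of the condensate

Consider any field $\psi=(u(x),w(x))$ with $u$ and $w$ bounded, $w\in L^1(\mathbb R)$, and $u-Ae^{i\phi_\pm}\in L^1(\mathbb R_\pm)$. With $Y=(f,g,h)^T$, the spatial part of (3) is

$$f'=-2i\lambda f+ug+wh,\qquad g'=-u^*f,\qquad h'=-w^*f. \tag{21}$$

For $\operatorname{Im}\lambda>0$ there is a unique solution tending to $(0,0,1)^T$ as $x\to+\infty$. We define

$$D(\lambda)=\lim_{x\to-\infty}h(x).$$

Up to a constant phase, this is the time-independent scattering coefficient $b_{22}$ of [5]. Its zeros are the eigenvalues of the second and third kinds, that is, of types II and III. At an eigenvalue of the third kind, (21) also has a bound state: a nonzero solution with $e^{iλx}Y\in L^2$.

We count all zeros $\lambda_j$ of $D$ in the upper half-plane, with multiplicity, including those on the segment $(0,iA]$. Appendix C verifies that, for dressing solutions, they are exactly the eigenvalues of the breathers II, III and of the resonances.

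**Theorem 3.**

*(a) If $\int|w|\,dx\le\pi/2$, then $D$ has no zeros in the upper half-plane.*

*(b) In all cases,*

$$4\sum_j\operatorname{Im}\lambda_j\le\int|w|^2dx. \tag{22}$$

*(c) Suppose that $\sup_x|\psi-(A,0)|\le dA$ with $d\le1/50$. Then every zero $\lambda=A\sinh(\xi+i\alpha)$ satisfies*

$$\mathcal A_{\rm II}=A\sin\alpha\sqrt{1+e^{-2\xi}}\le2(1+4d)\sup_x|w|. \tag{23}$$

*If this zero also carries a bound state, then $\operatorname{Im}\lambda\le3dA$, and hence $\mathcal A_{\rm III}\le6dA$.*

*The constants $\pi/2$ in (a) and $2$ in (23) cannot be improved, even for arbitrarily small $d$. Every dressing solution of Section 2 on the condensate gives equality in (22).*

The proof occupies Appendices B–E. Parts (a) and (b) put no restriction on the size of $u-A$. Part (c) puts none on the width or area of the perturbation.

On zero background, the threshold $\pi/2$ is due to Klaus and Shaw [15], and to Klaus for the Manakov system [16]. Inequality (22) is an analogue of the classical trace identity [11], and trace formulas on the condensate appear in [5]. Integral identities of the kind used for (c) are a known way to confine scalar eigenvalues [17]. What makes these ideas work here is that the part of (21) containing the unstable component $u$ is a contraction when integrated from right to left.

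A superregular eigenvalue is one that approaches a point of $(0,iA]$ as the amplitude of the perturbation tends to zero. This is how a vanishing perturbation produces a breather of finite amplitude. By (23), every eigenvalue of type II or III has

$$\sin\alpha\le2.16\,d.$$

Such eigenvalues therefore leave every compact subset of the upper half-plane as $d\to0$, whatever the shape of the perturbation. **Only eigenvalues of type I can be superregular, as conjectured in [6].**

The stronger statement that weak perturbations contain no eigenvalues of types II and III at all is false. Appendix E gives counterexamples of arbitrarily small amplitude, with area arbitrarily close to $\pi/2$. By (c), the corresponding breathers are of the same order of smallness as the perturbation.

## 7. Conclusions and discussion

The factors (11) determine the asymptotic state of any collection of vector breathers and resonances with distinct eigenvalues away from the branch points. Multiple poles and rational rogue waves are not covered.

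For arbitrary perturbations of the condensate, eigenvalues of types II and III are controlled by the area, mass and amplitude of the orthogonal component. Theorem 3(a) also turns the hypothesis in [10] that the transverse scattering coefficient has no zeros into a condition that can be checked on the initial data.

Theorem 3 concerns the discrete spectrum and does not give pointwise bounds on the evolving field. Combining it with the continuous-spectrum analysis of [10] is a natural next step.

## Appendix

### A. Independence of the dressing order

The product $T=T_N\cdots T_1$ satisfies $T(\infty)=I$ and $T(\lambda)^{-1}=T(\lambda^*)^\dagger$. Its poles are simple and lie at the $\lambda_m^*$. The kernel of $T(\lambda_m)$ is spanned by $Y_m$.

Let $\widehat T$ be the product for another order. The residue of $T^{-1}$ at $\lambda_m$ has its range in $\ker T(\lambda_m)=\ker\widehat T(\lambda_m)$. So $\widehat TT^{-1}$ is regular at $\lambda_m$, and likewise $T\widehat T^{-1}$. Since $(\widehat TT^{-1})(\lambda)=[(T\widehat T^{-1})(\lambda^*)]^\dagger$, it is also regular at $\lambda_m^*$. Liouville's theorem gives $\widehat T=T$. By (4), the coefficient of $1/\lambda$ in $T$ determines $\psi-\psi^0$.

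### B. The function $D$ and the area threshold

In Appendices B and C we use only that $u,w$ are bounded and $w\in L^1$. Put $\eta=\operatorname{Im}\lambda>0$. Every solution of (21) satisfies

$$(|Y|^2)'=4\eta|f|^2. \tag{24}$$

Let $Z=(f,g)^T$, and let $\Gamma(x,y)$ be the propagator of the first two equations of (21) with $w=0$. By (24), $\|\Gamma(x,y)\|\le1$ for $x\le y$. The required solution is defined by

$$Z(x)=-\int_x^\infty\Gamma(x,y)\binom{wh}{0}dy,\qquad h(x)=1+\int_x^\infty w^*f\,dy. \tag{25}$$

The Neumann series is dominated by $\sum_k\|w\|_1^k/k!$. Hence $Y$ and $D=1+\int w^*f\,dx$ are analytic in $\lambda$. They depend continuously on $w\in L^1$, uniformly in $\lambda$. By (24), a solution that vanishes at $+\infty$ is zero, which gives uniqueness. The same identity gives $|Y|\le1$, so $|D|\le1$.

Suppose that $\|w\|_1<\pi/2$, and put $\Theta(x)=\int_x^\infty|w|$. On the maximal half-line $(x_*,\infty)$ where $h\ne0$, we have almost everywhere

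$$|Z|'\ge-|w||h|,\qquad |h|'\le|w||Z|.$$

The ratio $q=|Z|/|h|$ thus obeys $-q'\le|w|(1+q^2)$ with $q(+\infty)=0$, so $q\le\tan\Theta$. It follows that

$$(\log|h|)'\le|w|\tan\Theta=(\log\cos\Theta)'.$$

Integrating from $+\infty$ gives $|h|\ge\cos\Theta$. Therefore $x_*=-\infty$ and $|D|\ge\cos\|w\|_1>0$.

If $\|w\|_1=\pi/2$, apply this to $sw$ and let $s\uparrow1$. By Hurwitz's theorem, $D$ is either free of zeros or identically zero. Formula (26) below excludes the second case. This proves (a).

### C. The mass inequality

Let $\lambda=i\eta$ with $\eta\to\infty$. By (24), $4\eta\|f\|_2^2\le1$. Then (25) gives $\|h-1\|_\infty\le\|w\|_2/(2\sqrt\eta)$. Since $|g|^2\le1-|h|^2$, also $\|g\|_\infty\to0$.

The first equation of (21) gives $2\eta f=-K_\eta(ug+wh)$, where

$$(K_\eta F)(x)=2\eta\int_x^\infty e^{-2\eta(y-x)}F(y)\,dy.$$

This operator is a contraction on $L^\infty$ and tends strongly to the identity on $L^2$. Consequently

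$$2\eta\,\bigl(1-D(i\eta)\bigr)=\int w^*K_\eta w\,dx+O\bigl(\|w\|_1\|ug+w(h-1)\|_\infty\bigr)\longrightarrow\|w\|_2^2. \tag{26}$$

Since $|D|\le1$, the Schwarz lemma gives $|D(\lambda)|\le\prod_j|B(\lambda,\lambda_j)|$ for any finite collection of zeros. We have $-2\eta\log|B(i\eta,\lambda_j)|\to4\operatorname{Im}\lambda_j$. Comparison with (26) proves (22).

Now take a dressing solution at a fixed time, and put $e=(0,0,1)^T$. As $x\to\pm\infty$, each line $\mathbb CY_m$ approaches either $\mathbb Ce$ or the plane $h=0$ exponentially fast. For lines lying exactly in these positions, every dressing matrix is block diagonal. In that case $w=0$ and $T(\lambda)e=\prod B(\lambda,\lambda_m)\,e$, where the product runs over the lines equal to $\mathbb Ce$.

Both $w$ and $T(\lambda)$ are Lipschitz functions of the lines, by the argument of Section 2. Hence the actual $w$ decays exponentially, and the solution $T(\lambda)e$ of (21) tends to these multiples of $e$. The value of $D$ is the multiple at $-\infty$ divided by the one at $+\infty$.

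Only vectors $Y_m$ containing both the transverse mode and a wave mode contribute to this ratio. These are the breathers II, III and the resonances. If $\operatorname{Im}\lambda_m>0$, the transverse mode dominates at $-\infty$ and contributes $B(\lambda,\lambda_m)$. If $\operatorname{Im}\lambda_m<0$, it dominates at $+\infty$ and contributes $1/B(\lambda,\lambda_m)=B(\lambda,\lambda_m^*)$. So $D$ is the product of these factors, and (26) gives equality in (22).

### D. The amplitude bounds

By scaling, take $A=1$. Let $D(\lambda)=0$, and put

$$\varepsilon=\sup|w|,\quad \rho=e^\xi\ge1,\quad s=\sin\alpha,\quad \kappa=\operatorname{Im}\chi_-=s/\rho,\quad \Lambda^2=1+\rho^2.$$

Then $2\eta=\kappa\Lambda^2$ and $\mathcal A_{\rm II}=\kappa\Lambda\ge s$.

*Decay at $-\infty$.* Fix $\gamma\in(\kappa/2,\kappa)$. The matrix generating $\Gamma$ is, on $\mathbb R_-$, an integrable perturbation of a constant matrix. The eigenvalues $-i\chi_\pm$ of that matrix have real parts at least $\kappa$. Gronwall's inequality gives $\|\Gamma(x,y)\|\le Ce^{-\gamma(y-x)}$ for $x\le y\le0$. Since $D=0$, for $x\le x_0\le0$ we have

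$$Z(x)=\Gamma(x,x_0)Z(x_0)-\int_x^{x_0}\Gamma(x,y)\binom{wh}0dy,\qquad h(y)=-\int_{-\infty}^yw^*f.$$

The integral operator acting on $Z$ has norm at most $C(\int_{-\infty}^{x_0}|w|)^2$, both for the norm $\sup|Z|$ and for $\sup e^{-\gamma x}|Z|$. Choose $x_0$ so that this is less than one. The unique bounded solution then lies in the weighted space, so $Y=O(e^{\gamma x})$ as $x\to-\infty$.

*Three identities.* Write $\langle F\rangle=\int Fe^{-\kappa x}dx$. For quadratic expressions $F$ in $Y$, the decay just proved gives $\langle F'\rangle=\kappa\langle F\rangle$. We have $f\not\equiv0$, since otherwise $D=1$. Rescale $Y$ so that $\langle|f|^2\rangle=1$, and put $G^2=\langle|g|^2\rangle$ and $H^2=\langle|h|^2\rangle$. The choices $F=|Y|^2$, $|h|^2$ and $fg^*$ give

$$1+G^2+H^2=2\Lambda^2,\qquad \kappa H\le2\varepsilon, \tag{27}$$

$$(\kappa+2i\lambda)\langle fg^*\rangle=\langle u(|g|^2-|f|^2)\rangle+\langle whg^*\rangle. \tag{28}$$

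By (13), $\kappa+2i\lambda=i(\rho-\rho^{-1})e^{i\alpha}-\kappa$. So (28) implies

$$G^2-1\le(\rho-\rho^{-1}+\kappa)G+d\,(1+G^2+GH).$$

From $GH\le G^2/4+H^2$ and (27) we get $1+G^2+GH\le\frac52\Lambda^2$. Hence

$$(G-\rho)(G+\rho^{-1})\le\kappa G+\tfrac52d\Lambda^2.$$

If $G>\rho$, then $(G+\rho)/(G+\rho^{-1})\le2\rho^2/\Lambda^2$. Multiplying the two inequalities and using $2\rho\le\Lambda^2$, we obtain

$$G^2-\rho^2\le sG+5d\Lambda^2.$$

This holds trivially when $G\le\rho$. Since $\Lambda^2\ge2$, we also have $G^2\le2\Lambda^2-1\le\frac34\Lambda^4$, so $G\le0.87\Lambda^2$. By (27), $H^2=\Lambda^2-(G^2-\rho^2)$, and therefore

$$\mathcal A_{\rm II}^2\,(1-0.87s-5d)\le\kappa^2H^2\le4\varepsilon^2. \tag{29}$$

We apply (29) three times, using $s\le\mathcal A_{\rm II}$ and $\varepsilon\le d\le1/50$.

1. Since $s\le1$, the bracket is at least $0.03$. Hence $s\le12d\le0.24$.
2. The bracket is then at least $0.69$. Hence $s\le2.41d$.
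3. The bracket is then at least $1-7.1d$.

Finally $(1-7.1d)^{-1/2}\le1+4d$ on $[0,1/50]$, because the left side is convex and the inequality holds at both ends. This proves (23).

*Zeros with a bound state.* Now let $Y$ be the bound state. Repeat the construction with the weight $e^{-2\eta x}$, again normalizing $\langle|f|^2\rangle=1$. The choice $F=|Y|^2$ gives $G^2+H^2=1$. The choice $F=|g|^2+|h|^2$ gives

$$\eta=-\operatorname{Re}\langle f(ug+wh)^*\rangle\le|\operatorname{Re}\langle fg^*\rangle|+d.$$

In (28) the factor $\kappa+2i\lambda$ becomes $2\eta+2i\lambda=2i\operatorname{Re}\lambda$. Taking imaginary parts, we find

$$2\operatorname{Re}\lambda\,\operatorname{Re}\langle fg^*\rangle=\operatorname{Im}\langle((u-1)g+wh)g^*\rangle-\langle|f|^2\operatorname{Im}u\rangle.$$

The right side has modulus at most $2d$. If $|\operatorname{Re}\lambda|\ge\frac12$, it follows that $\eta\le3d$. Otherwise $\sinh\xi\,|\cos\alpha|<\frac12$. Together with $s\le2.16d$, this gives $\cosh\xi<1.12$, so $\eta=s\cosh\xi\le3d$ again. Since $\mathcal A_{\rm III}\le2\eta$, part (c) is proved.

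### E. Sharpness of the constants

Take $A=1$ and fix $q>0$ and $L>0$. Let $u\equiv1$. Let $w=\varepsilon e^{-iqx}$ on $[0,L/\varepsilon]$ and $w=0$ elsewhere. This perturbation has amplitude $\varepsilon$ and area $L$. We have $Y=(0,0,1)^T$ at $x=L/\varepsilon$, and $D=h(0)$.

Put $\lambda=\lambda_0+\varepsilon z$ with $\lambda_0=(q-q^{-1})/2$. The skew-Hermitian matrix $\begin{pmatrix}-2i\lambda_0&1\\-1&0\end{pmatrix}$ has eigenvalues $-iq$ and $i/q$. Choose orthonormal eigenvectors $e_1,e_2$ with first components $\sigma=q/\sqrt{1+q^2}$ and $\sigma'=1/\sqrt{1+q^2}$. Substitute $Z=y_1e^{-iqx}e_1+y_2e^{ix/q}e_2$ and $X=\varepsilon x$. With $\omega=(q+q^{-1})/\varepsilon$, system (21) becomes

$$\begin{aligned}\partial_Xy_1&=-2iz\sigma^2y_1+\sigma h-2iz\sigma\sigma'y_2e^{i\omega X},\\ \partial_Xy_2&=-2iz\sigma'^2y_2+\sigma'(h-2iz\sigma y_1)e^{-i\omega X},\\ \partial_Xh&=-\sigma y_1-\sigma'y_2e^{i\omega X}.\end{aligned}$$

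For bounded $z$, the solution and its first derivative are bounded on $[0,L]$, uniformly in $\varepsilon$. One integration by parts shows that the integrals of the oscillating terms are $O(\varepsilon)$. By Gronwall's inequality, dropping these terms changes the solution by $O(\varepsilon)$. Solving the remaining constant-coefficient system gives, locally uniformly in $z$,

$$D(\lambda_0+\varepsilon z)\to e^{i\sigma^2zL}\Bigl(\cos\nu L-i\sigma^2z\,\frac{\sin\nu L}{\nu}\Bigr),\qquad \nu^2=\sigma^4z^2+\sigma^2.$$

Fix $\vartheta\in(0,\pi/2)$ and choose $L=(\pi-\vartheta)/(\sigma\sin\vartheta)$. At $z=i\sigma^{-1}\cos\vartheta$ we have $\nu L=\pi-\vartheta$, and the limit vanishes. By Hurwitz's theorem, for small $\varepsilon$ the function $D$ has a zero

$$\lambda=\lambda_0+i\varepsilon\sigma^{-1}\cos\vartheta+o(\varepsilon)$$

in the upper half-plane.

For large $q$ and $\vartheta$ close to $\pi/2$, the area $L$ is arbitrarily close to $\pi/2$. So the threshold in (a) is sharp.

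For $q=1$ we have $\lambda_0=0$ and $\sigma=1/\sqrt2$. Then $\xi\to0$, and (14) gives $\mathcal A_{\rm II}=2\varepsilon\cos\vartheta+o(\varepsilon)$. Since $\vartheta$ can be arbitrarily small, the constant $2$ in (23) is sharp. ∎

## References

1. A. A. Gelash, Phys. Rev. E **97**, 022208 (2018).
2. V. E. Zakharov and A. A. Gelash, Phys. Rev. Lett. **111**, 054101 (2013); A. A. Gelash and V. E. Zakharov, Nonlinearity **27**, R1 (2014).
3. M. Conforti, S. Li, G. Biondini and S. Trillo, Opt. Lett. **43**, 5291 (2018).
4. S. V. Manakov, Sov. Phys. JETP **38**, 248 (1974).
5. D. Kraus, G. Biondini and G. Kovačič, *The focusing Manakov system with nonzero boundary conditions*, Nonlinearity **28**, 3101 (2015).
6. A. Gelash and A. Raskovalov, *Vector breathers in the Manakov system*, arXiv:2211.07014.
7. L. Ling and L.-C. Zhao, *Modulational instability and homoclinic orbit solutions in vector nonlinear Schrödinger equation*, arXiv:1704.00404.
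8. C. Liu, S.-C. Chen and N. Akhmediev, *Fundamental and second-order super-regular breathers in vector fields*, arXiv:2304.05799.
9. L.-J. Bo and X.-B. Wang, *Resonance interaction of vector breathers and exotic dynamics in the coupled Hirota equation*, arXiv:2610.23723.
10. H. Zhang, X. Geng, B. Xue and M. Jia, *The focusing coupled nonlinear Schrödinger equation with parallel nonzero boundary conditions: long-time asymptotics*, arXiv:2610.37183.
11. S. Novikov, S. V. Manakov, L. P. Pitaevskii and V. E. Zakharov, *Theory of Solitons: The Inverse Scattering Method* (Consultants Bureau, 1984).
12. G. Biondini and Y. Kodama, J. Phys. A **36**, 10519 (2003).
13. R. Bury, A. V. Mikhailov and J. P. Wang, *Wave fronts and cascades of soliton interactions in the periodic two dimensional Volterra system*, arXiv:1603.03106.
14. C. Lester, A. Gelash, D. Zakharov and V. Zakharov, *Lump chains in the KP-I equation*, arXiv:2102.07038.
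15. M. Klaus and J. K. Shaw, *On the eigenvalues of Zakharov–Shabat systems*, SIAM J. Math. Anal. **34**, 759 (2003).
16. M. Klaus, *Remarks on the eigenvalues of the Manakov system*, Math. Comput. Simul. **69**, 356 (2005).
17. J. C. Bronski, *Semiclassical eigenvalue distribution of the Zakharov–Shabat eigenvalue problem*, Physica D **97**, 376 (1996).
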